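\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathbb X}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\bR{{\mathbf R}}
\def\Int{\operatorname{int}}
\def\dist{\operatorname{dist}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\sig{\sigma}

\begin{document}

\title{Joining Rigidity and Classification of Non-Primitive Self-Similar Tiling Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of Ratner's joining, factor and isomorphism theorems for infinite measure-preserving self-similar tiling systems in $\R^d$. Two such systems have a joining if and only if their graph-directed fractals are locally translates of each other, and every ergodic joining superposes the two fractals exactly, after one translation. The translation action on the blow-ups of the fractal has minimal self-joinings and is a factor of every system that can be joined to the tiling system. We also treat self-affine tilings and symbolic substitutions.
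\end{abstract}

\maketitle

\section{Introduction}

Let $\X=(X,\mu,\R^d)$ and $\X'=(X',\mu',\R^d)$ be measure-preserving actions on standard $\sig$-finite measure spaces. A {\em joining} of $\X$ and $\X'$ is an invariant measure on $X\times X'$ whose marginals are finite positive multiples of $\mu$ and $\mu'$. We identify proportional measures throughout, so factor maps and isomorphisms may also multiply the measure by a constant. When the measures are infinite, $\mu\times\mu'$ is not a joining, and there may be no joining at all. Systems that have one are called {\em similar}, after Aaronson \cite[Chapter 3]{A}. A description of the joinings contains a description of the isomorphisms, the factors and the centralizer.

Non-primitive tile substitutions give a natural family of infinite measure-preserving actions \cite{CS}. Medynets and Solomyak \cite{MS} attached to such a substitution a list of graph-directed self-similar sets $K_Q$. Drawing these sets in the tiles of a tiling $x$ produces an unbounded fractal $\C(x)$, its {\em cantorization}. Their second order ergodic theorem, which extends Fisher's theorem on the integer Cantor set \cite{Fi}, shows that two numbers derived from $K_Q$ are isomorphism invariants: the dimension $\alpha$ and the average density $c$.

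Our main result says that the fractal itself is an invariant, that it is a complete invariant of similarity, and that it controls all joinings. Precise and more general statements are Theorems \ref{ThSelf}, \ref{ThClass}, \ref{ThFinite}, \ref{ThFinitary} and \ref{ThSymb}.

\begin{theorem}\label{ThMain}
Let $\X$ and $\X'$ be non-primitive self-similar tiling systems in $\R^d$, with their natural infinite invariant measures.

{\rm (i)} The systems are similar if and only if a non-empty relatively open subset of some $K_Q$ is a translate of a relatively open subset of some $K'_{Q'}$.

{\rm (ii)} For every ergodic joining there is $t\in\R^d$ such that
$$\C(x')=\C(x)+t\quad\mbox{for almost every }(x,x').$$

{\rm (iii)} The translation action $\F$ on the sets $\C(x)$ has minimal self-joinings. An arbitrary measure-preserving $\R^d$-action is similar to $\X$ if and only if it has $\F$ as a factor.

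{\rm (iv)} Suppose that $\C(x)$ is not a union of parallel lines. Then $\X$ is a finite extension of $\F$ and has finitely many factors. Up to translation, it has finitely many automorphisms and finitely many ergodic joinings with $\X'$. If, moreover, $\C(x)$ lies in no hyperplane and $\X'$ has finite local complexity, then every measurable factor map $\X\to\X'$ is finitary.
\end{theorem}

We use neither the border condition nor the inequality $\alpha>d-1$ imposed in \cite{MS}, and finite local complexity is needed only for the last assertion. Part (iii) and the finiteness statements hold for all self-affine substitutions. Parts (i) and (ii), with measures in place of sets, hold for self-affine substitutions with commuting expansions. For symbolic substitutions we show that there are finitely many ergodic joinings up to the shift, that a joining forces the growth rates to be multiplicatively dependent, and that factor maps are finitary. As an application we classify the integer Cantor set systems. In particular, the substitutions $0\mapsto 0^9$, $1\mapsto 10^k10^{6-k}1$ give pairwise non-isomorphic systems, as was expected in \cite[Section 6]{MS}.

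The model for Theorem \ref{ThMain} is Ratner's work on horocycle flows \cite{Ra}. In infinite volume, isomorphism rigidity was studied by Flaminio and Spatzier \cite{FS}, and joinings of Burger--Roblin measures were classified by Mohammadi and Oh \cite{MO}. Here $K_Q$ plays the role of the limit set, but there is no ambient Lie group. For substitution systems of finite measure, see Host and Parreau \cite{HP} and Son \cite{So}. In infinite measure the closest results known to us concern rank-one transformations. Ryzhikov \cite{Ry} proved minimal self-joinings for the mixing ones, and Janvresse, Roy and de la Rue \cite{JRR} and Danilenko \cite{D} described the joinings of infinite Chacon maps. Gaebler et al.\ \cite{GKS} proved that the partially bounded ones have trivial centralizer.

The proof has two halves. A ratio ergodic theorem shows that, under a joining, the two fractals become indistinguishable when viewed from far away. A geometric argument then shows that two blow-ups of a fractal which are indistinguishable from far away are exact translates. The use of renormalization to pass between ergodic sums and fractal geometry goes back to Bedford and Fisher \cite{BF} and to \cite{Fi,MS}. Hochman \cite{H2} used the corresponding small-scale dynamics to prove rigidity of fractal measures.

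The paper is organized as follows. Section \ref{SecTil} defines the systems. Section \ref{SecGeo} contains the geometric half of the proof and Section \ref{SecRatio} the ergodic half. Joinings are classified in Section \ref{SecJoin}, and the finiteness results are proved in Section \ref{SecFin}. Section \ref{SecSymb} deals with symbolic substitutions, and Section \ref{SecEx} with examples and questions.

\section{Tiling Dynamical Systems}\label{SecTil}

We write $B_r(q)$ for the open Euclidean ball and $B_r=B_r(0)$. For a measure $\zeta$ on $\R^d$, its translate by $t$ is $\zeta+t$, and $\langle\chi,\zeta\rangle=\int\chi\,d\zeta$. Convergence of measures is vague convergence.

\subsection{Substitutions and Hierarchies}
Let $\A$ be a finite set of prototiles, that is, labeled compact sets which are the closures of their interiors. Let $\varphi$ be an expanding linear map. A tile substitution $\G$ subdivides each $\varphi Q$, $Q\in\A$, into translates of prototiles with disjoint interiors. It is {\em self-similar} if $\varphi=\lam O$ with $O$ orthogonal, and {\em self-affine} in general. We fix $\B\subset\A$ and assume only the following.
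\begin{enumerate}
\item Prototiles outside $\B$ produce no $\B$-tiles. The matrix $B$, whose entry $B_{Q,Q'}$ counts the translates of $Q$ in $\G(Q')$ for $Q,Q'\in\B$, is primitive with spectral radius $\rho>1$.
\item Some patch $\G^k(Q)$, $Q\in\B$, has a $\B$-tile in its interior.
\end{enumerate}
Replacing $\G$ by a power does not change the systems defined below. We therefore assume that $B$ is positive, that $\|\varphi^{-1}\|\le 1/2$, and that every $\G(Q)$, $Q\in\B$, has a $\B$-tile in its interior.

From now on a {\em tile of order} $n\in\Z$ is a translate of $\varphi^nQ$ with $Q\in\B$, and $Q$ is its {\em type}. The tiles of order $n-1$ in its subdivision are its {\em children}.

\begin{definition}
A {\em hierarchy} $x$ is the set of all descendants of a sequence of tiles $P_n$, $n\ge n_0$, where $P_n$ has order $n$ and is a child of $P_{n+1}$, and $\bigcup\Int P_n=\R^d$. The set of hierarchies is $X$. We write $P_n(x)$ for the tile of order $n$ of $x$ with the origin in its interior; it exists for all large $n$. The group $\R^d$ acts by $x\mapsto x-u$. The bijection $G:X\to X$ applies $\varphi$ to every tile, raising its order by one.
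\end{definition}

Subdividing $P_n$ $n$ times, for all $n$, we get a tiling $\T(x)$ by $\A$-tiles. {\em Finite local complexity} means that these tilings have finitely many patches of each bounded diameter, up to translation.

\subsection{Invariant Measures}
Let $(Z,\omega)$ be a measure-preserving $\R^d$-action. A measurable family $\zeta=(\zeta_z)$ of measures on $\R^d$ is {\em equivariant} if $\zeta_{z-u}=\zeta_z-u$. Its {\em intensity} is $I(\zeta)=\int\zeta_z([0,1)^d)\,d\omega$. The intensity of a family of tiles is defined by counting $\varphi^nQ+p$ at the point $p$. We use the mass transport principle: moving mass by an equivariant rule does not change the intensity. It is proved by summing over pairs of unit lattice cubes, and does not require $\omega$ to be finite.

Let $B\xi=\rho\xi$, $\xi>0$, and let $X_n$ be the set on which $P_n(x)$ exists. Define a measure on $X_n$ as follows. Choose $Q$ and $p\in\Int\varphi^nQ$ according to $\rho^{-n}\xi_Q$ times Lebesgue measure, and put $P_n=\varphi^nQ-p$. Then choose the ancestors by a Markov chain, in which each of the $B_{Q,Q'}$ possible parents of type $Q'$ of a tile of type $Q$ has probability $\xi_{Q'}/(\rho\xi_Q)$. Almost surely $P_k\subset\Int P_{k+1}$ infinitely often, so we obtain a hierarchy. These measures are consistent on the increasing sets $X_n$. They define an invariant measure $\mu$ on $X$, and
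\begin{equation}\label{EqScale}
\mu(GE)=\rho^{-1}|\det\varphi|\,\mu(E).
\end{equation}
We call $\X=(X,\mu,\R^d)$ the {\em tiling system}. Its measure is infinite exactly when $\rho<|\det\varphi|$, which is the case of interest.

\begin{lemma}\label{LemUnique}
An invariant measure on $X$ for which the tiles of order $0$ have finite intensity is a multiple of $\mu$. Consequently $\mu$ is ergodic, and almost every ergodic component of a joining of two tiling systems is a joining.
\end{lemma}

\begin{proof}
Let $v_n$ be the vector of intensities of the tiles of order $n$, by type. Mass transport gives $v_n=Bv_{n+1}$, so $v_n=c\rho^{-n}\xi$ by the Perron--Frobenius theorem. The vector $v_n$ determines the distribution of $P_n(x)$, and these distributions determine the measure. For the consequences, apply this to the restriction of $\mu$ to an invariant set and to the marginals of the components.
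\end{proof}

Call $x$ {\em regular} if every finite block of steps occurs in the sequence $(P_n(x))$ with the frequency prescribed by the Markov chain. Regular points form an invariant set of full measure. Choose $j$ so that the blocks of $j$ steps with no step $P_k\subset\Int P_{k+1}$ have frequency less than $1/3$. There are finitely many blocks of length $j$, so there is $\delta_0>0$ such that, for every regular $x$,
\begin{equation}\label{EqDeep}
\{n:\ B_{2\delta_0}\subset P_0(G^{-n}x)\}\ \mbox{ has lower density at least }2/3.
\end{equation}

\subsection{Graph-Directed Measures and Cantorization}
Up to a common factor, there is a unique list of non-zero finite measures $\eta_Q$ on $Q\in\B$ with the following property. If we put $\eta_P=\rho^n\varphi^n_*\eta_Q+p$ for $P=\varphi^nQ+p$, then $\eta_P$ is the sum of the measures of the children of $P$. The support of $\eta_Q$ is the graph-directed set $K_Q$. In the self-similar case $\eta_Q$ is a fixed multiple of the Hausdorff measure of dimension $\alpha=\log\rho/\log\lam$ on $K_Q$; see \cite{MW} and \cite[Section 3]{MS}.

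Let $\eta_x$ be the sum of $\eta_P$ over the tiles $P\in x$ of any one order. Its support is the cantorization $\C(x)$. With $R\zeta=\rho^{-1}\varphi^{-1}_*\zeta$ we have
$$R^n\eta_x=\eta_{G^{-n}x},\qquad n\in\Z.$$
Every tile has children of all types and a child in its interior, and that child carries a definite fraction of the mass. This gives the following properties, with constants independent of $x$.
\begin{itemize}
\item[(P1)] $\eta_P(\partial P)=0$, and $\eta_x=\eta_P$ on $\Int P$ for $P\in x$.
\item[(P2)] $0<c_r\le\eta_x(B_r(q))\le C_r$ for $q\in\C(x)$.
\item[(P3)] For every $r$ there is $\delta$ such that each ball $B_r(q)$, $q\in\C(x)$, contains a ball $B_\delta(q')$, $q'\in\C(x)$, lying in a tile of order $0$.
\item[(P4)] The restriction of $\eta_x$ to a bounded set occurs, up to translation, inside every tile of sufficiently high order.
\end{itemize}
By (P4), $\sup_u\eta_x(B_1(u))$ does not depend on $x$. We normalize it to be $1$.

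\begin{definition}
The {\em fractal factor} $\F$ of $\X$ is the translation action on non-zero Radon measures, with the image $m$ of $\mu$ under $x\mapsto\eta_x$.
\end{definition}

The measure $m$ is $\sig$-finite because $I(\eta)<\infty$. In the self-similar case $\eta_x$ and $\C(x)$ determine each other.

\begin{remark}
The image of $\mu$ under $x\mapsto\T(x)$ is the measure studied in \cite{CS,MS}. Under the assumptions of \cite{MS} this map is an isomorphism. In general the system of tilings lies between $\X$ and $\F$, so its joinings lift to $\X$ and the results of Section \ref{SecJoin} apply to it unchanged. See also Theorem \ref{ThFinite}(iv).
\end{remark}

\section{Rigidity of Blow-Ups}\label{SecGeo}

In this section we show that $\eta_x$ is determined, up to translation, by its behavior at infinity. We first show that local symmetries are discrete. Related facts for self-similar sets with strong separation were proved in \cite{EKM}.

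\begin{lemma}\label{LemV}
All the measures $\eta_x$ have the same group of periods $V$, which is a $\varphi$-invariant subspace. If $0\in\C(x_j)$ and $\eta_{x_j}\to\zeta$, then every period of $\zeta$ lies in $V$.
\end{lemma}

\begin{proof}
Let $V$ be the set of $t$ such that $\eta_P+t=\eta_P$ on $\Int P\cap(\Int P+t)$ for all tiles $P$ of all orders. A hierarchy contains a translate of every tile, and its tiles exhaust $\R^d$. So $V$ is the group of periods of each $\eta_x$, by (P1). It is closed and $\varphi V=V$. For $t\in V$, the vectors $\varphi^{-n}t$ eventually lie in the identity component of $V$, hence so does $t$. Thus $V$ is a subspace.

For each $n$, along a subsequence, tiles of order $n$ of $x_j$ containing the origin converge to a tile $P$, and $\zeta=\eta_P$ on $\Int P$. A period of $\zeta$ therefore satisfies the condition defining $V$ for all tiles of order less than $n$.
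\end{proof}

\begin{lemma}\label{LemPeriod}
For every $r>0$ there is $\theta(r)>0$ with the following property. If $q\in\C(x)$, $|t|<\theta(r)$ and $\eta_x+t=\eta_x$ on $B_r(q)$, then $t\in V$.
\end{lemma}

\begin{proof}
Otherwise there are such $x_j,q_j,t_j$ with $t_j\to0$ and $t_j\notin V$. Let $n_j$ be the first $n\ge0$ with $\dist(\varphi^nt_j,V)\ge1$. Then $n_j\to\infty$, and the component $s_j$ of $\varphi^{n_j}t_j$ in $V^\perp$ satisfies $1\le|s_j|\le\|\varphi\|$. For $y_j=G^{n_j}(x_j-q_j)$ we have $\eta_{y_j}+s_j=\eta_{y_j}$ on $\varphi^{n_j}B_r$. By (P2), a subsequence of $\eta_{y_j}$ converges to a measure with a non-zero period in $V^\perp$. This contradicts Lemma \ref{LemV}.
\end{proof}

The next lemma turns approximate agreement into exact agreement on a ball. Primes refer to a second substitution, which may equal the first.

\begin{lemma}\label{LemMatch}
Let $x_j\in X$, $y_j\in X'$ and $\kappa>0$. Suppose that $\eta'_{y_j}-\kappa\eta_{x_j}\to0$ and $\dist(0,\C(x_j))\to0$.

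{\rm (i)} Let $q_j$ be a bounded sequence such that $B_{2\delta}(q_j)$ lies in a tile of order $0$ of $x_j$ and in one of $y_j$. Then there are $s_j\to0$ such that, for large $j$,
$$\eta'_{y_j}=\kappa\eta_{x_j}+s_j\quad\mbox{on }B_\delta(q_j).$$

{\rm (ii)} For every $r>0$ there is $\delta>0$ such that, for large $j$, one can choose $q_j$ as in {\rm (i)} with $q_j\in\C(y_j)$ and $B_{2\delta}(q_j)\subset B_r$.
\end{lemma}

\begin{proof}
(i) It suffices to prove this along a subsequence of any given subsequence. So let the two tiles be $Q+a_j$ and $Q'+b_j$, with $a_j\to a$, $b_j\to b$ and $q_j\to q$. By (P1), $\eta'_{Q'}+b=\kappa\eta_Q+a$ on $B_{2\delta}(q)$. Take $s_j=(b_j-b)-(a_j-a)$.

(ii) By (P3), $B_r$ contains a ball $B_{2\varepsilon}(p_j)$, $p_j\in\C(x_j)$, lying in a tile of order $0$ of $x_j$, where $\varepsilon$ is independent of $j$. By (P2) and the hypothesis, $B_\varepsilon(p_j)$ contains a point of $\C(y_j)$ for large $j$. Apply (P3) for $y_j$ to the $\varepsilon$-ball around that point.
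\end{proof}

\begin{proposition}\label{PropExp}
Let $x,y\in X$ be regular and $\kappa>0$. If $R^n(\eta_y-\kappa\eta_x)\to0$ as $n\to+\infty$, then $\kappa=1$ and $\eta_y=\eta_x+t$ for some $t\in\R^d$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{LemMatch} to $G^{-k}x$ and $G^{-k}y$. We get $\delta>0$, vectors $s_k\to0$, and balls $B_\delta(q_k)\subset B_{\delta_0}$ centered on the support of $R^k\eta_y$, such that
\begin{equation}\label{EqMatch1}
R^k\eta_y=\kappa R^k\eta_x+s_k\quad\mbox{on }B_\delta(q_k)
\end{equation}
for all $k\ge k_0$. Let $\theta=\theta(\delta)$, and increase $k_0$ so that $\|\varphi\|\,|s_k|<\theta/2$ for $k\ge k_0$.

By (\ref{EqDeep}), for infinitely many $n$ the ball $B_{2\delta_0}$ lies in a tile of order $0$ of both $G^{-n}x$ and $G^{-n}y$. For every large such $n$, Lemma \ref{LemMatch}(i) gives $t_n$ with $|\varphi^{-n}t_n|<\theta/2$ and
\begin{equation}\label{EqMatch2}
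\eta_y=\kappa\eta_x+t_n\quad\mbox{on }\varphi^nB_{\delta_0}.
\end{equation}
We claim that $\varphi^{-k}t_n\in s_k+V$ for $k_0\le k\le n$, and argue by descending induction on $k$. Suppose that $\dist(\varphi^{-k}t_n,V)<\theta/2$, as is the case for $k=n$. By (\ref{EqMatch2}), $R^k\eta_y=\kappa R^k\eta_x+\varphi^{-k}t_n$ on $B_{\delta_0}$. Comparing with (\ref{EqMatch1}), we see that translation by $\varphi^{-k}t_n-s_k$ leaves $R^k\eta_x+s_k$ unchanged on $B_\delta(q_k)$. Modulo $V$ this vector is shorter than $\theta$, so it lies in $V$ by Lemma \ref{LemPeriod}. Hence
$$\dist(\varphi^{-(k-1)}t_n,V)\le\|\varphi\|\,|s_k|<\theta/2,$$
and the induction continues.

In particular $t_n\in t+V$, where $t=\varphi^{k_0}s_{k_0}$ does not depend on $n$. Letting $n\to\infty$ in (\ref{EqMatch2}), we get $\eta_y=\kappa\eta_x+t$ on $\R^d$. The normalization forces $\kappa=1$.
\end{proof}

\section{A Ratio Ergodic Theorem}\label{SecRatio}

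We need a variant of the ratio ergodic theorems of Becker \cite{Be} and Hochman \cite{H1}, with test functions rescaled by $\varphi^n$. The proof follows the usual scheme of a maximal inequality and a dense class.

\begin{proposition}\label{PropRatio}
Let $(Z,\omega)$ be an ergodic action with a factor map $z\mapsto x$ onto $\X$. Let $\zeta$ be an equivariant family of finite intensity, and $\kappa=I(\zeta)/I(\eta)$. Then, as $n\to+\infty$,

{\rm (i)} $R^n(\zeta_z-\kappa\eta_x)\to0$ for almost every $z$;

{\rm (ii)} $|\det\varphi|^{-n}\langle\chi\circ\varphi^{-n},\zeta_z-\kappa\eta_x\rangle\to0$ in $L^1(\omega)$ for every compactly supported Lipschitz function $\chi$.
\end{proposition}

\begin{proof}
(1) We show that for every $r$ there is $C$ such that every equivariant family $\zeta$ satisfies
\begin{equation}\label{EqMax}
\limsup_{n\to\infty}\,(R^n\zeta_z)(B_r)\le C\,I(\zeta)\quad\mbox{a.e.}
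\end{equation}
For a tile $P$ of order $n$ put $P^*=P+\varphi^nB_r$. The function $\limsup\rho^{-n}\zeta_z(P_n(x)^*)$ dominates the left-hand side. It is invariant, hence constant. Let $a>0$ be less than this constant, and call $P$ {\em heavy} if $\zeta_z(P^*)>a\rho^n$. Almost surely every tile has infinitely many heavy ancestors.

Fix $N$. For $n=N,N-1,\dots,0$, select all heavy tiles $P$ of order $n$ such that $P^*$ is disjoint from $\widetilde P^*$ for every selected $\widetilde P$ of higher order. A point lies in at most $C_1$ of the selected sets $P^*$, since those containing it come from tiles of a single order. Let $r'=2r+\max_Q\operatorname{diam}Q$ and $P^{**}=P+\varphi^nB_{r'}$. Every heavy tile of order in $[0,N]$ lies in $P^{**}$ for some selected $P$. By (P2), $P^{**}$ contains at most $C_2\rho^n$ tiles of order $0$.

Let each selected $P$ distribute the mass $\zeta_z|_{P^*}$ equally among the tiles of order $0$ in $P^{**}$. A tile of order $0$ with a heavy ancestor of order at most $N$ receives at least $a/C_2$. By mass transport, such tiles have intensity at most $C_1C_2I(\zeta)/a$. Letting $N\to\infty$, we get the same bound for the intensity of all tiles of order $0$. This proves (\ref{EqMax}).

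(2) Let $\chi$ be Lipschitz and supported in $B_r$, and let $v\in\R^d$. For large $n$,
$$\bigl|\langle\chi,R^n\zeta_z-R^n(\zeta_z-v)\rangle\bigr|\le\operatorname{Lip}(\chi)\,|\varphi^{-n}v|\,(R^n\zeta_z)(B_{r+1}).$$
By (\ref{EqMax}) this tends to $0$, uniformly for $v$ in bounded sets. Averaging over $v\in B_1$, we may therefore replace $\zeta_z-\kappa\eta_x$ by a measure $f(z-u)\,du$, where $f\in L^1(\omega)$ and $\int f\,d\omega=0$. The same estimate proves (i) when $f=h-h(\cdot-v)$ with $h\in L^1(\omega)$. By ergodicity and the Hahn--Banach theorem, sums of such functions are dense among the functions with zero integral. Now (\ref{EqMax}) gives (i).

The same steps prove (ii), with (\ref{EqMax}) replaced by the inequality
$$|\det\varphi|^{-n}\,\|\langle\chi\circ\varphi^{-n},\zeta_z\rangle\|_{L^1(\omega)}\le\|\chi\|_1\,I(\zeta).\qedhere$$
\end{proof}

\section{Classification of Joinings}\label{SecJoin}

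\subsection{Self-Joinings}

\begin{theorem}\label{ThSelf}
Let $\X$ be a self-affine tiling system.

{\rm (i)} Every ergodic self-joining of $\X$ is carried by $\{(x,y):\eta_y=\eta_x+t\}$ for some $t$. The system $\F$ has minimal self-joinings: each of its ergodic self-joinings is the graph of a translation.

{\rm (ii)} A measure-preserving $\R^d$-action $(Y,\nu)$ is similar to $\X$ if and only if it has $\F$ as a factor.

{\rm (iii)} Every factor of $\X$ contains $\F$. In particular, $\F$ has no proper $\sig$-finite factors.
\end{theorem}

\begin{proof}
(i) Apply Proposition \ref{PropRatio} to the joining, with $\zeta=\eta_y$, and then Proposition \ref{PropExp}. We get $\eta_y=\eta_x+t(x,y)$ with a unique $t(x,y)\in V^\perp$. This function is invariant, hence constant. A self-joining of $\F$ lifts to one of $\X$ by means of the conditional measures of $\mu$ over $m$. Decomposing the lift by Lemma \ref{LemUnique}, we see that the two coordinates are translates of each other. The translation is again constant if the self-joining is ergodic.

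(ii) If $\F$ is a common factor, the relatively independent product over $\F$ is a joining. Conversely, let $\omega$ be a joining of $\X$ and $Y$, with conditional probabilities $\omega_y$ on $X$. Then $\int\omega_y\times\omega_y\,d\nu(y)$ is a self-joining of $\X$. By (i) and Lemma \ref{LemUnique}, for almost every $y$ the measures $\eta_x$, with $x$ distributed by $\omega_y$, lie in a single translation orbit. This orbit is an affine space over $V^\perp$. Let $\Psi(y)$ be the coordinatewise lower median of their distribution, in a fixed basis of $V^\perp$.

Medians commute with translations, so $\Psi$ is well defined and equivariant. Thus $\Psi(y)=\eta_x-t(x,y)$, where $t$ is an invariant function. Translation by an invariant function preserves $\omega$. Hence $\Psi$ sends $\nu$ to a multiple of $m$.

(iii) Apply the last argument to the graph of a factor map $x\mapsto y$. This joining is ergodic, so $t$ is constant and $\eta_x$ is a function of $y$.
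\end{proof}

By Theorem \ref{ThSelf}, two tiling systems are similar if and only if their fractal factors are isomorphic. It remains to show that isomorphic fractal factors are equal.

\subsection{Two Substitutions}

\begin{definition}
Two tiling systems are {\em locally equivalent} if $\eta'_{x'}=\kappa\eta_x$ on an open set meeting $\C(x)$, for some $x\in X$, $x'\in X'$ and $\kappa>0$.
\end{definition}

In the self-similar case the measures are Hausdorff measures, so by (P1) and (P3) this is the condition in Theorem \ref{ThMain}(i).

If $\varphi=\lam O$ and $\varphi'=\lam'O'$, then there are $n_j,k_j\to\infty$ with
\begin{equation}\label{EqRec}
\lam'^{\,k_j}/\lam^{n_j}\to1,\qquad O^{n_j}\to\mathrm{Id},\qquad O'^{\,k_j}\to\mathrm{Id}.
\end{equation}
Indeed, choose $k=k(n)$ so that the triples $(\lam'^{\,k}/\lam^n,O^n,O'^{\,k})$ stay in a compact set, and take quotients of nearby triples with distant indices. If $\alpha=\alpha'$, then also $\rho'^{\,k_j}/\rho^{n_j}\to1$.

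\begin{theorem}\label{ThClass}
Suppose that $\X$ and $\X'$ are both self-similar, or that some powers of $\varphi$ and $\varphi'$ commute. The following are equivalent:

{\rm (a)} $\X$ and $\X'$ are similar;

{\rm (b)} $\X$ and $\X'$ are locally equivalent;

{\rm (c)} $m'$ is a multiple of $m$.

\noindent In this case every ergodic joining is carried by $\{\eta'_{x'}=\eta_x+t\}$ for some $t$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b). By Theorem \ref{ThSelf}, it also implies (a) and the last assertion. We prove that each of (a) and (b) implies (c).

(1) For compactly supported Lipschitz functions $\chi\ge0$ put
$$\Lam(\chi)=\frac1{I(\eta)}\int\bigl(1-e^{-\langle\chi,\eta_x\rangle}\bigr)\,d\mu(x),\qquad \Lam_\kappa(\chi)=\kappa^{-1}\Lam(\kappa\chi).$$
Thus $\Lam_\kappa$ is the same functional for the family $\kappa\eta$. The functional $\Lam$ determines $m$ up to a factor, because the right derivative of $\Lam(\chi+s\chi_0)$ at $s=0$ is the Laplace transform of the finite measure $\langle\chi_0,\cdot\rangle\,m/I(\eta)$. It therefore suffices to prove that $\Lam'=\Lam_\kappa$ for some $\kappa$; the normalization then gives $\kappa=1$. Note that
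\begin{equation}\label{EqLip}
|\Lam(\chi)-\Lam(\widetilde\chi)|\le\|\chi-\widetilde\chi\|_1.
\end{equation}
For any functional $L$ define
$$(\bR L)(\chi)=\rho\,|\det\varphi|^{-1}L(\rho^{-1}\chi\circ\varphi^{-1}).$$
By (\ref{EqScale}), $\bR\Lam_\kappa=\Lam_\kappa$, and likewise $\bR'\Lam'=\Lam'$. We claim that for some $\kappa>0$, as $n\to\infty$,
\begin{equation}\label{EqAttract}
\bR^{\varepsilon n}\Lam'\to\Lam_\kappa\quad\mbox{and}\quad\bR'^{\,\varepsilon n}\Lam_\kappa\to\Lam'\quad\mbox{pointwise},
\end{equation}
where $\varepsilon=1$ under (a) and $\varepsilon=-1$ under (b). By symmetry it is enough to prove the first limit.

(2) Assume (a). Let $\omega$ be an ergodic joining and $\kappa=I(\eta')/I(\eta)$, with intensities taken for $\omega$. Then
$$\bigl|\bR^n\Lam'(\chi)-\bR^n\Lam_\kappa(\chi)\bigr|\le\frac{\|\langle\chi\circ\varphi^{-n},\eta'_{x'}-\kappa\eta_x\rangle\|_{L^1(\omega)}}{I(\eta')\,|\det\varphi|^{n}},$$
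which tends to $0$ by Proposition \ref{PropRatio}(ii).

(3) Assume (b), and fix $\chi$. For a measure $\zeta$, let $D_n\zeta$ be the measure with density
$$u\mapsto\rho^{-n}|\det\varphi|^n\Bigl(1-\exp\Bigl(-\rho^n\int\chi(\varphi^n(v-u))\,d\zeta(v)\Bigr)\Bigr).$$
Direct computation gives
$$R^nD_0=D_nR^n,\qquad I(D_0\eta)=\Lam(\chi)I(\eta),\qquad I(D_n\eta')=\bR^{-n}\Lam'(\chi)\,I(\eta').$$
The density at $u$ depends only on $\zeta$ in a neighborhood of $u$ which shrinks as $n\to\infty$. It is at most the convolution of $\zeta$ with $\|\chi\|_1$ times an approximate identity.

By Proposition \ref{PropRatio}(i), $D_n\eta_{G^{-n}y}-\Lam(\chi)\eta_{G^{-n}y}\to0$ for almost every $y$. By (P4), any bounded piece of any $\eta_x$ occurs in $\eta_{G^{-n}y}$ at a distance from the origin that is bounded in $n$. Hence $D_n\eta_x\to\Lam(\chi)\eta_x$ for {\em every} $x$. Replacing $\chi$ by $\kappa\chi$, we get
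$$D_n(\kappa\eta_x)\to\Lam_\kappa(\chi)\,\kappa\eta_x.$$
The open set in (b) contains $\X'$-tiles of all types of some order $-k$. So for every $y\in X'$, in the interior of each tile of order $-k$, the measure $\eta'_y$ agrees with a translate of $\kappa\eta_x$. Thus $D_n\eta'_y\to\Lam_\kappa(\chi)\eta'_y$ on an open set of full $\eta'_y$-measure. Every limit point of $D_n\eta'_y$ is at most $\|\chi\|_1\eta'_y$, so the convergence holds on $\R^d$. Integrating over $y$, by dominated convergence, we obtain $\bR^{-n}\Lam'(\chi)\to\Lam_\kappa(\chi)$. This proves (\ref{EqAttract}).

(4) Suppose that $\varphi$ and $\varphi'$ commute, after passing to powers. Then $\bR'$ fixes every $\bR^{\varepsilon n}\Lam'$, and hence fixes the limit $\Lam_\kappa$. The second limit in (\ref{EqAttract}) now gives $\Lam_\kappa=\Lam'$.

Suppose that both systems are self-similar. Then $\alpha=\alpha'$. Under (b) this is clear. Under (a) it follows from Proposition \ref{PropRatio}(i), since $\eta_x(B_r)\asymp r^\alpha$ as $r\to\infty$ by (P2). By (\ref{EqRec}) and (\ref{EqLip}),
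$$\bR^{\varepsilon n_j}\Lam'=\bR^{\varepsilon n_j}\bR'^{\,-\varepsilon k_j}\Lam'\to\Lam'.$$
So again $\Lam'=\Lam_\kappa$.
\end{proof}

\subsection{Commensurability of Expansions}
We obtain a measure-theoretic version of Cobham's theorem. Its geometric content is related to the logarithmic commensurability theorems of \cite{FW,EKM}.

\begin{proposition}\label{PropCobham}
Let $\X$ and $\X'$ be self-similar systems that have a joining. If $\C(x)$ is not an affine subspace, then $\lam^a=\lam'^{\,b}$ for some $a,b\ge1$. If $V=0$ and $\C(x)$ lies in no hyperplane, then $\varphi^a=\varphi'^{\,b}$ for some $a,b\ge1$.
\end{proposition}

\begin{proof}
Let $W_Q$ be the span of $K_Q-K_Q$. Since $\varphi W_Q\supset W_{Q'}$ for all $Q,Q'$, these spaces are all equal to one $\varphi$-invariant space $W\supset V$. The part of $\C(x)$ in any ball centered on $\C(x)$ affinely spans a translate of $W$. With (\ref{EqRec}), put $g_j=\varphi^{-n_j}\varphi'^{\,k_j}\to\mathrm{Id}$ and $c_j=\rho'^{\,k_j}/\rho^{n_j}\to1$. We show that $(g_j-\mathrm{Id})W\subset V$ for large $j$. This suffices: if $W\ne V$, the similarity $g_j$ then has the eigenvalue $1$, and if $V=0$ and $W=\R^d$, it is the identity.

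By Theorem \ref{ThClass}, both $R$ and $R'$ preserve $m$ up to a factor. So there are $x,y_j\in X$ with $\eta_{y_j}=c_j(g_j)_*\eta_x$, and we may translate so that $0\in\C(x)$. In particular $g_jV=V$. Lemma \ref{LemMatch} gives affine maps $h_j=g_j-s_j\to\mathrm{Id}$ such that $c_j(h_j)_*\eta_x=\eta_x$ on a ball $B_\delta(p_j)$, where the points $p_j\in\C(x)$ are bounded.

If the claim fails along a subsequence, choose $u_j\in\C(x)\cap B_{\delta/2}(p_j)$ with $v_j=h_j(u_j)-u_j\notin V$. Since $v_j\to0$, there are $l_j\to\infty$ such that the component $w_j$ of $\varphi^{l_j}v_j$ in $V^\perp$ has length in $[1,\lam]$. For $x_j=G^{l_j}(x-u_j)$ we have
$$c_j(\varphi^{l_j}g_j\varphi^{-l_j})_*\eta_{x_j}+w_j=\eta_{x_j}\quad\mbox{on }\varphi^{l_j}B_{\delta/2}.$$
As $\varphi$ is a similarity, $\varphi^{l_j}g_j\varphi^{-l_j}\to\mathrm{Id}$. A limit point of $\eta_{x_j}$ thus has a period outside $V$, contrary to Lemma \ref{LemV}.
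\end{proof}

\section{Factors and Isomorphisms}\label{SecFin}

In this section $V=0$. This holds whenever $\C(x)$ is not a union of parallel lines, and in particular for all infinite measure systems with $d=1$.

\begin{theorem}\label{ThFinite}
Let $\X$ be a self-affine tiling system with $V=0$.

{\rm (i)} The map $x\mapsto\eta_x$ is boundedly finite-to-one on the regular points.

{\rm (ii)} For any tiling system $\X'$, there are finitely many ergodic joinings of $\X$ and $\X'$, up to translation of one coordinate.

{\rm (iii)} The system $\X$ has finitely many factors, and the translations have finite index in its centralizer.

{\rm (iv)} The map $x\mapsto\T(x)$ is one-to-one on a set of full measure.
\end{theorem}

\begin{proof}
(i) Let $x_1,\dots,x_k$ be distinct regular points with the same measure $\zeta$. For large $n$, the tiles $P_0(G^{-n}x_i)$ are distinct, and the support of $R^n\zeta$ has a point $q\in B_{\delta_0}$. Suppose that two of these tiles, $Q+a$ and $Q+\widetilde a$, have the same type and contain $B_{2\delta_0}$. By (P1), translation by $\widetilde a-a$ leaves $R^n\zeta$ unchanged on $B_{\delta_0}(q)$. So $|\widetilde a-a|\ge\theta(\delta_0)$ by Lemma \ref{LemPeriod}. Hence at most $M$ of the tiles contain $B_{2\delta_0}$, where $M$ depends only on the substitution. Averaging over $n$ and using (\ref{EqDeep}), we get $2k/3\le M$.

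(ii) Suppose that a joining exists. Then we may identify $\F'$ with $\F$ by an isomorphism, and $V'=0$ because the action is free. By (i) and ergodicity, the conditional measures of $\mu$ and $\mu'$ over $\F$ are uniform on $k$ and $k'$ points. By Theorem \ref{ThSelf}(i), after a translation each ergodic joining lies over the diagonal of $\F\times\F$. Its conditional measures then live on $kk'$ given pairs. Distinct ergodic joinings are mutually singular, so there are at most $kk'$ of this kind.

(iii) The graph of an automorphism is an ergodic self-joining, so the second assertion follows from (ii). A factor is determined by its relatively independent self-joining. By Theorem \ref{ThSelf}(iii), this joining lies over the diagonal of $\F\times\F$. It is thus a combination of the finitely many ergodic joinings above, and the list of those that occur determines the factor.

(iv) The $\sig$-algebras generated by $\T(G^{-n}x)$, $n\ge0$, form an increasing sequence of factors that generates $\X$. By (i), $\X$ has finite degree over each of them. The degree does not depend on $n$, because $G$ normalizes the action and preserves $\mu$ up to a factor. So these factors coincide, and they equal $\X$.
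\end{proof}

Let $\Phi:\X\to\X'$ be a factor map. A tile $P$ {\em forces} a tile $P'$ if $P'\in\Phi(y)$ for almost every hierarchy $y$ containing $P$, with respect to the Markov chain of ancestors of $P$. We call $\Phi$ {\em finitary} if, for almost every $x$, each tile of $\Phi(x)$ is forced by a tile of $x$.

\begin{theorem}\label{ThFinitary}
Suppose that $V=0$, that $\varphi^a=\varphi'^{\,b}$ for some $a,b\ge1$, and that $\X'$ has finite local complexity. Then every factor map $\Phi:\X\to\X'$ is finitary. After composition with a translation, it satisfies $\Phi\circ G^{al}=G'^{\,bl}\circ\Phi$ for some $l\ge1$.
\end{theorem}

\begin{proof}
Passing to powers, assume that $\varphi=\varphi'$. By Theorem \ref{ThClass} we can translate so that $\eta'_{\Phi(x)}=\eta_x$. Then $\rho=\rho'$, because $\eta_x(\varphi^nB_1)\asymp\rho^n$. Hence $G\times G'$ permutes the finitely many ergodic joinings carried by $\{\eta'_{x'}=\eta_x\}$. A power of it fixes each of them, which gives the second assertion. We pass to that power.

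Consider any one of these joinings. The {\em cover} of a tile $P\in x$ is the set of tiles of $x'$ of the same order that meet $P$. We claim that a prototile $Q$ has only finitely many possible covers. By finite local complexity there are finitely many up to translation. The measures of the tiles in a cover add up to $\eta_Q$ on $\Int Q$. So by Lemma \ref{LemPeriod}, two covers cannot differ by a small non-zero translation. The positions of the covers are bounded, and the claim follows.

Given $P_n(x)$, the conditional probability of a particular cover is a ratio of two intensities. Since $G\times G'$ fixes the joining up to a factor, these ratios do not depend on $n$. Thus the non-zero ones are at least some $c>0$.

Now take the graph of $\Phi$, fix $k$, and work on the finite measure space $X_k$. Let $D(x)=P_k(\Phi(x))$, with a dummy value if this tile does not exist. For $n\ge k$, the cover of $P_n(x)$ determines $D(x)$. In particular $D$ takes finitely many values given $P_k(x)$. The $\sig$-algebras generated by $P_n$ increase to the full $\sig$-algebra. By the martingale theorem, the conditional probability of the actual value of $D$, given $P_n(x)$, tends to $1$. But this probability is either $1$ or at most $1-c$. So $P_n(x)$ forces $P_k(\Phi(x))$ for large $n$. Every tile of $\Phi(x)$ descends from $P_k(\Phi(x))$ for large $k$.
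\end{proof}

Theorem \ref{ThMain} follows from Theorems \ref{ThSelf}, \ref{ThClass}, \ref{ThFinite}, \ref{ThFinitary} and Proposition \ref{PropCobham}.

\section{Substitution Dynamical Systems}\label{SecSymb}

Let $\sig$ be a non-erasing substitution on an alphabet $\A$, and let $(X_\sig,S)$ be its subshift.

\medskip
\noindent{\em Standing assumption.} A subalphabet $\B$ satisfies condition (1) of Section \ref{SecTil}, and
\begin{equation}\label{EqLength}
|\sig^n(a)|=\ell_a\lam^n+O(\gamma^n),\qquad a\in\A,
\end{equation}
where $1<\gamma<\lam$, $\rho<\lam$, and $\ell_b>0$ for $b\in\B$.
\medskip

This includes all the substitutions treated in \cite[Section 6]{MS}. Since $\ell_a=0$ is allowed for $a\notin\B$, it also includes the example in \cite[Section 7.1]{MS} that has no positive left eigenvector.

Intervals of lengths $\ell_a$, with those of length zero omitted, give a self-similar tiling system $\X$ on the line with $V=0$. We pass to a power of $\sig$ so that every $\sig(b)$, $b\in\B$, has at least three $\B$-letters. The construction of $\mu$, with words $\sig^n(b)$ in place of tiles and counting measure in place of Lebesgue measure, gives the natural infinite ergodic measure $\nu$ on $X_\sig$.

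A typical $y\in X_\sig$ is non-periodic, because $\B$-letters occur in it with density zero. By \cite{BSTY}, a non-periodic point of any substitution subshift has a unique desubstitution in that subshift. So $y$ determines its hierarchy of words, and by compactness each word of the hierarchy is determined by finitely many coordinates of $y$. Let $x(y)\in X$ be the corresponding hierarchy of intervals, with the interval of $y_0$ starting at the origin.

The flow $\X$ is a time change of the suspension of $S$. A joining of two subshifts is therefore not a priori related to any joining of the flows.

\begin{theorem}\label{ThSymb}
Let $\sig$ and $\sig'$ satisfy the standing assumption.

{\rm (i)} If $(X_\sig,\nu,S)$ and $(X_{\sig'},\nu',S)$ have a joining, then $\X$ and $\X'$ are locally equivalent, and $\lam^a=\lam'^{\,b}$ for some $a,b\ge1$.

{\rm (ii)} There are finitely many ergodic joinings, up to shifting one coordinate. In particular, the powers of $S$ have finite index in its measurable centralizer.

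{\rm (iii)} Every measurable factor map $\Phi:X_\sig\to X_{\sig'}$ is finitary: for almost every $y$ there is $r$ such that $\Phi(\widetilde y)_0=\Phi(y)_0$ for almost every $\widetilde y$ that agrees with $y$ on $[-r,r]$.
\end{theorem}

\begin{proof}
(1) Put $\tau_y(j)=\sum_{0\le i<j}\ell_{y_i}$, with the usual sign convention for $j<0$. We claim that $\tau_y(j)=j+o(|j|)$ for almost every $y$. Suppose that $0$ and $j$ lie in one word of order $N$ of the hierarchy. The segment between them is a concatenation of boundedly many words $\sig^i(a)$ for each $i\le N$. So $\tau_y(j)-j=O(\gamma^N)$ by (\ref{EqLength}). For a set of $N$ with positive limiting frequency, the word of order $N-1$ containing the origin has $\B$-siblings on both sides. The word of order $N$ then contains $[-c\lam^N,c\lam^N]$. Ratios of consecutive such $N$ tend to $1$, so we may take $N\le(1+o(1))\log_\lam|j|$. The claim follows.

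(2) Let $\omega$ be a joining, which we may take to be ergodic as in Lemma \ref{LemUnique}. Write $x=x(y)$ and $x'=x'(y')$. Let $H_x(u)$ be the signed $\eta_x$-mass of the interval from $0$ to $u$. By (P2), $H_x$ is H\"older with exponent $\alpha$, and $H_x(u)-H_x(-u)\asymp u^\alpha$ for large $u$. Moreover $H_x(\tau_y(j))$ is an ergodic sum of an integrable function. By Hopf's ratio ergodic theorem,
$$H'_{x'}(\tau'_{y'}(j))\big/H_x(\tau_y(j))\to\kappa\in(0,\infty)\quad\mbox{as }j\to\pm\infty.$$
Together with (1), this gives $\alpha=\alpha'$ and $H'_{x'}(u)=\kappa H_x(u)+o(|u|^\alpha)$. Hence
$$R^n(\eta'_{x'}-\kappa\eta_x)\to0.$$
Along the sequences (\ref{EqRec}) we get $R'^{\,k_j}\eta'_{x'}-\kappa R^{n_j}\eta_x\to0$. By Lemma \ref{LemMatch} the systems are locally equivalent. Theorem \ref{ThClass} and Proposition \ref{PropCobham} now give (i).

(3) Since $m'$ is a multiple of $m$, almost surely $\eta'_{x'}=\eta_{\widetilde x}$ for some regular $\widetilde x\in X$. By Proposition \ref{PropExp}, a unique translate of $x'$ has the same measure as $x$. We replace $x'$ by this translate. Under $S\times S$ the pair $(x,x')$ is now translated by $-\ell_{y_0}$. So the special flow over $\omega$ with roof $\ell_{y_0}$ maps to an ergodic invariant measure $\widetilde\omega$ on $X\times X'$, carried by $\{\eta'_{x'}=\eta_x\}$. The common measure has finite intensity, so $\widetilde\omega$ is a joining by Lemma \ref{LemUnique}. By Theorem \ref{ThFinite} there are finitely many possibilities for $\widetilde\omega$. As in the proof of Theorem \ref{ThFinitary}, we pass to powers so that $\lam=\lam'$ and $G\times G'$ fixes each of them.

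An {\em overlap} is a pair of tiles $P\in x$, $P'\in x'$ of the same order $n\ge0$ with $\eta_x(P\cap P')>0$. Its {\em displacement} is the difference of the indices at which the corresponding words begin in $y$ and $y'$. Consider the cross-section on which the origin is the left endpoint of $P\cap P'$ for an overlap of order $0$, called the {\em root}. It has finite measure, which we normalize to be $1$. A point of the special flow in this cross-section is determined by $(x,x')$ and the displacement $b_0\in\Z$ of the root. Moving to the next overlap changes $b_0$ by a function of $(x,x')$.

Thus $\omega$ corresponds to a finite ergodic measure for a $\Z$-valued skew product over the cross-section of $\widetilde\omega$. Such a measure lives on a graph: the leftmost of the heaviest atoms in each fiber defines an invariant graph of positive measure. Two invariant graphs differ by a constant, and adding a constant amounts to shifting $y'$. This proves (ii).

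(4) By the proof of Theorem \ref{ThFinitary}, the overlaps fall into finitely many classes $s$, up to translation and scaling by powers of $\lam$. We discard the classes of zero intensity. Overlaps of class $s$ and order $n$ then have intensity $\rho^{-n}v_s$ with $v_s>0$. The class and the order of an overlap determine the overlaps that descend from it, and their displacements relative to its own. We show that for large $n$ the class determines the displacement.

Let $O_n$ be the overlap of order $n$ above the root, and $b_n$ its displacement. Let $\mathcal F_n$ be generated by the class of $O_n$ and the position of the root in it. These $\sig$-algebras increase and generate $(x,x')$, of which $b_0$ is a function. The difference $b_0-b_n$ is $\mathcal F_n$-measurable. By invariance, the conditional law of $b_n$ given $\mathcal F_n$ depends only on the class $s$ of $O_n$: it is the law of the displacement among overlaps of class $s$ and order $n$. Let $\beta_n(s)$ be its most likely value, and call overlaps with this displacement {\em standard}.

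An overlap of order $n$ has mass at least $c\rho^n$, so it contains at least $c'\rho^n$ overlaps of order $0$. Hence $O_n$ belongs to each class with probability bounded below. The martingale theorem for $b_0$ now shows that, in each class, the proportion of standard overlaps tends to $1$.

Consider the children, in one fixed position, of the standard overlaps of order $n+1$ of one class. They all have the same class and the same displacement, and they make up a proportion of their class that is bounded below. So they are standard if $n\ge n_0$, for a suitable $n_0$. Consequently, if $O_N$ is standard, so is $O_n$ for $n_0\le n\le N$. Letting $N\to\infty$, we see that almost surely all overlaps of order at least $n_0$ are standard.

(5) If $\omega$ is the graph of $\Phi$, then $x$ determines $x'$, so $\widetilde\omega$ is the graph of a factor map $\X\to\X'$. For typical $y$, choose an overlap $(P,P')$ of order at least $n_0$ such that the word of $P'$ covers the index $0$ in $\Phi(y)$. By Theorem \ref{ThFinitary}, some ancestor of $P$ forces $P'$. By (4), the type and position of this ancestor's word in $y$ determine the position of the word of $P'$, and hence $\Phi(y)_0$. They depend on finitely many coordinates of $y$. This proves (iii).
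\end{proof}

\begin{remark}
For substitutions of constant length, local equivalence is also sufficient for the existence of a joining. The flows are then suspensions with roof $1$. In an ergodic joining of the flows the two copies of $\Z$ have a constant offset, which a translation removes.
\end{remark}

\section{Examples and open questions}\label{SecEx}

\begin{example}
Consider Fisher's substitution $0\mapsto000$, $1\mapsto101$, or the integer Sierpi\'nski carpet of \cite{CS,MS}. The components of the complement of $\C(x)$ are exactly the central holes of the tiles of $x$. So $\C(x)$ determines $x$, and $\X=\F$. These tiling systems therefore have minimal self-joinings, have no proper $\sig$-finite factors, and commute only with translations. Each of them is a factor of every system similar to it.
\end{example}

\begin{example}
(Integer Cantor sets.) Let $\sig(0)=0^p$, and let $\sig(1)$ be a word of length $p$ that begins with $1$ and contains a $0$ and a second $1$. Let $K\subset[0,1]$ be the corresponding Cantor set. {\em Two such subshifts have a joining if and only if $\sig^a=\sig'^{\,b}$ for some $a,b\ge1$.}

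Indeed, suppose that a joining exists. By Theorem \ref{ThSymb}(i) we may pass to powers with $p=p'$, and $K$ agrees with a translate of $K'$ on an open interval meeting $K$. This interval contains the right endpoint $e$ of a gap. For large $n$ the point $e$ is the left endpoint of a tile of order $-n$, so $K$ agrees with $e+p^{-n}K$ on $[e,e+p^{-n})$. The same holds for $K'$. Hence $K=K'$ and $\sig(1)=\sig'(1)$. The converse is clear.

In particular, the substitutions $0\mapsto0^9$, $1\mapsto10^k10^{6-k}1$, $0\le k\le6$, give pairwise non-similar systems. The sets for $k$ and $6-k$ are mirror images, so they have the same dimension and the same symmetric average density. Thus $\alpha$ and $c$ do not form a complete invariant of tiling systems.
\end{example}

\begin{example}
The substitution $0\mapsto000$, $a\mapsto a0b$, $b\mapsto b0a$ gives a two-point extension of Fisher's system, with an automorphism exchanging $a$ and $b$. So the finite extensions in Theorem \ref{ThFinite} can be non-trivial. The hypothesis $V=0$ is needed there. The product of Fisher's flow and the Fibonacci tiling flow is a self-affine system in $\R^2$ for which $V$ is a line, and the translations have uncountable index in its centralizer.
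\end{example}

\subsection{Open questions}

1. For self-affine systems whose expansions have no commuting powers, we have shown that similarity is equivalent to isomorphism of the fractal factors. We have not shown that it forces $m'$ to be a multiple of $m$. Does it?

\smallskip

2. Theorem \ref{ThSymb} does not cover substitutions for which $|\sig^n(b)|$ has a polynomial factor. The most interesting case is $\rho=\lam$, as for $0\mapsto00$, $1\mapsto101$. The invariant measure is then infinite, but the limiting set is an interval and carries no information. Are there still finitely many ergodic self-joinings up to the shift?

\end{document}
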